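\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[Character sheaves and Cherednik algebras]{Character sheaves and finite dimensional modules for rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffeth, Gusenbauer, Juteau and Lanini gave a test for finite dimensionality of irreducible modules for rational Cherednik algebras. They suggested that, for Weyl groups, the lowest weights passing it are related to distinguished nilpotent orbits and to some kind of cuspidal character sheaf. We prove that a lowest weight passes the scale invariant form of their test if and only if its character sheaf is cuspidal to leading order. This gives a geometric lower bound for the support of every irreducible module in category $\OO_c$, and shows that the special class of a finite dimensional module is quasi-distinguished. The corresponding statement for the Springer support is false. We also prove that the test is sufficient for $G(r,1,n)$ at integral parameters, and deduce a converse in types $B$ and $C$.
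\end{abstract}

\maketitle

\section{Introduction}

\subsection{} This paper relates the supports of irreducible modules for rational Cherednik algebras to the stalks of character sheaves. Its starting point is \cite{GGJL}, where restriction to parabolic subgroups is used to exclude most irreducible representations of a reflection group as lowest weights of finite dimensional modules. In Remark 4.2 of that paper, the authors observe that for Weyl groups the surviving representations appear to belong to distinguished nilpotent orbits under the Springer correspondence. They suggest that cuspidal character sheaves of some kind should account for this.

Taken literally the observation fails. For $W(B_8)$ at $c=1/2$ there is a finite dimensional module whose lowest weight has Springer support of Jordan type $(5,4,4,3,1)$. The suggestion behind it is nevertheless correct, once nilpotent orbits are replaced by conjugacy classes in the group. Theorem \ref{main} makes it an equivalence, with one proof for all Weyl groups.

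\subsection{Data} Let $W \subseteq \mathrm{GL}(V)$ be a complex reflection group with $V^W=0$, and let $c=(c_t)$ be a class function on its reflections. For each irreducible representation $S^\lambda$ of $W$, category $\OO_c$ contains a standard module $\Delta_c(\lambda)$ with irreducible quotient $L_c(\lambda)$; see Section \ref{basics}. Let $c_\lambda$ be the eigenvalue of $\sum_t c_t(1-t)$ on $S^\lambda$. We assume throughout that these eigenvalues are real.

A \emph{parabolic subgroup} is the stabilizer $W'$ of a point of $V$. We call $\lambda$ \emph{extremal for $W'$} if there is an irreducible $W'$-module $S^\nu$ such that $S^\lambda$ occurs in $\Ind_{W'}^W S^\nu$, and $c_\mu \leq c_\lambda$ for every constituent $S^\mu$ of this induced module. We call $\lambda$ \emph{$c$-distinguished} if it is extremal for no proper parabolic subgroup. These notions do not change when $c$ is multiplied by a positive number. The following is the scale invariant part of the test of \cite[Theorem 1.3 and Corollary 1.4]{GGJL}.

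\begin{lemma} \label{test}
If $\lambda$ is extremal for $W'$, then $V^{W'} \subseteq \supp L_c(\lambda)$. In particular, if $L_c(\lambda)$ is finite dimensional, then $\lambda$ is $c$-distinguished.
\end{lemma}

\subsection{Character sheaves} Suppose now that $W$ is the Weyl group of a connected complex semisimple group $G$ with maximal torus $T$, that $V=\Lie T$, and that $c>0$ is constant. For $g \in G$ let $\BB_g$ be the variety of Borel subgroups containing $g$. The direct image of the constant sheaf under the Grothendieck--Springer map decomposes as $\bigoplus_\lambda S^\lambda \otimes A_\lambda$, where $A_\lambda[\dim G]$ is a character sheaf and $A_{\mathrm{triv}}$ is constant. Write $A_\lambda(g)$ for the total cohomology of the stalk at $g$, so that
\begin{equation} \label{stalks}
H^*(\BB_g)=\bigoplus_\lambda S^\lambda \otimes A_\lambda(g).
\end{equation}

Let $C_\lambda$ be the special unipotent class attached to the family of $\lambda$; thus $C_{\mathrm{triv}}$ is regular. For a unipotent class $C$, let $\mathrm{sp}(C)$ be the smallest special class whose closure contains $C$. Put
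$$P_\lambda=\{ g \in G \ | \ \text{the class $C$ of the unipotent part of $g$ has $\mathrm{sp}(C)=C_\lambda$} \}.$$

An element of $G$ is \emph{distinguished} if it lies in no proper Levi subgroup, or equivalently if its centralizer contains no non-trivial torus. A cuspidal character sheaf vanishes outside the distinguished elements. We say that $A_\lambda$ is \emph{cuspidal to leading order} if $A_\lambda(g)=0$ for every $g \in P_\lambda$ that is not distinguished.

\begin{theorem} \label{main}
Let $M \supseteq T$ be a Levi subgroup of $G$, with Weyl group $W_M$. Then $\lambda$ is extremal for $W_M$ if and only if $A_\lambda(g) \neq 0$ for some $g \in M \cap P_\lambda$. In particular, $\lambda$ is $c$-distinguished if and only if $A_\lambda$ is cuspidal to leading order.
\end{theorem}

Following Reeder \cite{Ree}, a unipotent class is \emph{quasi-distinguished} if it contains the unipotent part of a distinguished element. Write $[L_c(\lambda)]=\sum_\mu m_\mu [\Delta_c(\mu)]$ in the Grothendieck group of $\OO_c$, and define a class function on $G$ by
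$$f_{c,\lambda}(g)=\sum_\mu m_\mu \dim A_\mu(g).$$

\begin{corollary} \label{supports}
Let $c>0$ be constant.
\begin{enumerate}[(a)]
\item If $M \supseteq T$ is a Levi subgroup and $A_\lambda(g) \neq 0$ for some $g \in M \cap P_\lambda$, then $\supp L_c(\lambda)$ contains $\Lie Z(M)$.
\item If $L_c(\lambda)$ is finite dimensional, then $A_\lambda$ is cuspidal to leading order and $C_\lambda$ is quasi-distinguished.
\item If $L_c(\lambda)$ is finite dimensional, then $f_{c,\lambda}$ is non-zero, vanishes outside the distinguished classes, and equals $\dim A_\lambda(g)$ for $g \in P_\lambda$.
\end{enumerate}
\end{corollary}

In (b) one cannot replace $C_\lambda$ by the Springer support of $\lambda$, nor ``quasi-distinguished'' by ``distinguished''; see \ref{counter}.

\subsection{Sufficient conditions} For the groups $G(r,1,n)$ the test has a converse. In Section \ref{wreath} we single out the \emph{integral} parameters, and we determine the supports of all irreducible modules at these parameters. Every open cone of parameters with $c_0>0$ contains integral ones.

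\begin{theorem} \label{integral}
Let $W=G(r,1,n)$ with $r \geq 2$, and let $c$ be integral. Then $L_c(\lambda)$ is finite dimensional if and only if $\lambda$ is $c$-distinguished.
\end{theorem}

For $W(B_n)=G(2,1,n)$, write $c_0$ for the parameter of the transpositions and $c_1$ for that of the sign changes. The ray $c_0=c_1$ is a wall between the chambers $0<c_1<c_0$ and $c_0<c_1<2c_0$. Approaching it from both sides gives an exact correspondence.

\begin{theorem} \label{typeB}
Let $G=\mathrm{SO}_{2n+1}$ or $\mathrm{Sp}_{2n}$, and let $(X,Y)$ be the reduced Lusztig symbol of $\lambda$. The following are equivalent:
\begin{enumerate}[(a)]
\item $A_\lambda$ is cuspidal to leading order;
\item $|x-y| \geq 2$ for all $x \in X$ and $y \in Y$;
\item $L_c(\lambda)$ is finite dimensional whenever $c_0 \in \ZZ$, $c_1 \in \frac12+\ZZ$ and $0<c_1<2c_0$.
\end{enumerate}
\end{theorem}

We do not obtain a classification of the finite dimensional modules at a given constant parameter. There our conditions are only necessary, and in type $E_8$ the converse fails even if $c$ is allowed to vary; see \ref{exceptional}.

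\subsection{Earlier work} The supports of irreducible modules have been studied through the spherical module \cite{GrJu}, through crystals and wall-crossing for $G(r,1,n)$ \cite{ShVa}, \cite{Los2}, and by counting and explicit computation for real groups \cite{LoSh}, \cite{Nor}. Lusztig and Yun \cite{LuYu} relate trigonometric Cherednik algebras to perverse sheaves on cyclically graded Lie algebras. Those are different sheaves from ours, which live on $G$ and are indexed directly by lowest weights. The closest precedent for Corollary \ref{supports} concerns finite reductive groups, where Geck and Malle \cite{GeMa} and Dudas and Malle \cite{DuMa} relate cuspidal Brauer characters to unipotent classes meeting no proper split Levi subgroup. Our geometric input is the theory of unipotent supports due to Lusztig and to Achar and Aubert.

\subsection{Proof of Lemma \ref{test}} The argument is that of \cite{GGJL}. Let $p \in V$ have stabilizer $W'$. Taking the fiber $E \mapsto E(p)$ is a right exact functor from $\OO_c$ to $W'$-modules, and $\Delta_c(\mu)(p)=\Res^W_{W'} S^\mu$. Let $S^\nu$ be as in the definition of extremality. By Frobenius reciprocity it occurs in $\Delta_c(\lambda)(p)$, and it does not occur in $L_c(\mu)(p)$ when $c_\mu>c_\lambda$. All composition factors of the radical of $\Delta_c(\lambda)$ are of this kind, so $S^\nu$ does not occur in the fiber of the radical. It therefore occurs in $L_c(\lambda)(p)$. The points with stabilizer $W'$ are dense in $V^{W'}$, and the lemma follows. \qed

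\section{Cherednik algebras} \label{basics}

Here we collect the properties of $\OO_c$ that we use. The conventions are those of \cite{GGJL}.

\subsection{Standard modules} For a reflection $t$, let $\alpha_t \in V^*$ vanish on its fixed hyperplane. The standard module is $\Delta_c(\lambda)=\CC[V] \otimes S^\lambda$. The algebra $\CC[V] \rtimes W$ acts on it in the natural way, and $y \in V$ acts by
\begin{equation} \label{dunkl}
y(f \otimes u)=\partial_y(f) \otimes u-\sum_t c_t \la \alpha_t,y \ra \frac{f-t(f)}{\alpha_t} \otimes t(u).
\end{equation}
Objects of $\OO_c$ have finite length and are finitely generated over $\CC[V]$. Every composition factor $L_c(\mu)$ of the radical of $\Delta_c(\lambda)$ has $c_\mu-c_\lambda \in \ZZ_{>0}$ \cite{GGOR}. The integers $m_\mu$ of the introduction therefore satisfy
\begin{equation} \label{triangular}
m_\lambda=1, \qquad m_\mu=0 \ \text{ if $\mu \neq \lambda$ and $c_\mu \leq c_\lambda$.}
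\end{equation}

\subsection{Supports} The support of $E \in \OO_c$ is its support as a coherent sheaf on $V$. It is contained in $\{0\}$ exactly when $E$ is finite dimensional. The support of an irreducible module is the $W$-orbit of $V^{W'}$ for some parabolic subgroup $W'$ \cite{BeEt}.

\begin{lemma} \label{euler}
If $V^{W'} \nsubseteq \supp L_c(\lambda)$, then $\sum_\mu m_\mu \Res^W_{W'} S^\mu=0$ as a virtual representation of $W'$.
\end{lemma}
\begin{proof}
Choose $p \notin \supp L_c(\lambda)$ with stabilizer $W'$. The virtual $W'$-module $\sum_i (-1)^i \mathrm{Tor}_i^{\CC[V]}(E,\CC_p)$ is additive in $E$. It is $\Res^W_{W'} S^\mu$ for $E=\Delta_c(\mu)$, and zero for $E=L_c(\lambda)$.
\end{proof}

\subsection{Translation of parameters} \label{translation}
Losev \cite{Los1} proved that parameters differing by an element of the translation lattice have derived equivalent categories $\OO$, by equivalences preserving supports. We need the following case. \emph{For $W=G(r,1,n)$, adding an integer to the parameter $c_0$ of the transpositions does not change the number of irreducible objects of $\OO_c$ with a given support.}

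\section{Character sheaves}

In this section we prove Theorem \ref{main} and Corollary \ref{supports}. The parameter $c$ is a positive constant. The objects $A_\lambda$, $C_\lambda$ and $\BB_g$ make sense for any connected reductive group, and we also use them for Levi subgroups.

\subsection{Special classes} Write $C \leq C'$ for the closure order, and let $a(C)=\dim \BB_u$ for $u \in C$. If $C<C'$ then $a(C)>a(C')$. Lusztig's $a$-invariant of $\lambda$ is $a(\lambda)=a(C_\lambda)$. Write $\lambda'$ for the tensor product of $\lambda$ with the sign character. We use three standard facts.

\begin{enumerate}
\item[(S1)] The Lusztig--Spaltenstein duality $\delta$ is an order-reversing map on unipotent classes with $\delta^2=\mathrm{sp}$, $\delta^3=\delta$ and $\delta(C_\lambda)=C_{\lambda'}$. If $C$ is a unipotent class of a Levi subgroup $M$, then $\delta(G \cdot C)$ is induced from $\delta_M(C)$, and so $a(\delta(G \cdot C))=a(\delta_M(C))$. See \cite[\S 12.7]{Car} and \cite[Chapters 6--8]{CoMc}.
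\item[(S2)] For each irreducible $W_M$-module $S^\nu$, some constituent $S^\mu$ of $\Ind_{W_M}^W S^\nu$ has $a(\mu)=a(\nu)$. See \cite[\S 4.1]{Lus1}.
\item[(S3)] If $W$ has $N$ reflections, then $c_\lambda=c\,(N+a(\lambda)-a(\lambda'))$. See \cite[\S 4]{BrMi}.
\end{enumerate}

\begin{lemma} \label{monotone}
If $C_\lambda \leq C_\mu$ then $c_\mu \leq c_\lambda$, with equality only if $C_\lambda=C_\mu$.
\end{lemma}
\begin{proof}
We have $a(\mu) \leq a(\lambda)$, with equality only if $C_\lambda=C_\mu$. By (S1), $C_{\mu'} \leq C_{\lambda'}$, so $a(\mu') \geq a(\lambda')$. Now apply (S3).
\end{proof}

\subsection{Stalks} Let $g=su$ be a Jordan decomposition with $s \in T$, and put $H=Z_G(s)^\circ$. As ungraded $W$-modules,
\begin{equation} \label{jordan}
H^*(\BB_g) \cong \Ind_{W_H}^W H^*(\BB^H_u),
\end{equation}
where the superscript indicates the group whose flag variety is used \cite[\S 8]{Lus2}.

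\begin{lemma} \label{induction}
If $g$ lies in a Levi subgroup $M \supseteq T$, then $H^*(\BB_g) \cong \Ind_{W_M}^W H^*(\BB_g^M)$ as ungraded $W$-modules.
\end{lemma}
\begin{proof}
After conjugating in $M$ we may assume $s \in T$. The group $K=Z_M(s)^\circ$ is the centralizer in $H$ of the torus $Z(M)^\circ$, so it is a Levi subgroup of $H$, and it contains $u$. The induction theorem of Alvis and Lusztig \cite{Lus4} gives $H^*(\BB_u^H) \cong \Ind_{W_K}^{W_H} H^*(\BB_u^K)$. Applying \eqref{jordan} to $G$ and to $M$, both sides are $\Ind_{W_K}^W H^*(\BB_u^K)$.
\end{proof}

The character sheaf $A_\lambda[\dim G]$ is unipotent, and its unipotent support is $C_\lambda$. We need the following two results about it.

\begin{enumerate}
\item[(U1)] If $A_\lambda(g) \neq 0$, then the unipotent part of $g$ lies in the closure of $C_\lambda$. This is the sharpening by Achar and Aubert \cite{AcAu} of \cite[Theorem 10.7]{Lus3}.
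\item[(U2)] There is an element $g$ with unipotent part in $C_\lambda$ such that $A_\lambda(g) \neq 0$. This is part of \cite[Theorem 2.4(a)]{Lus5}.
\end{enumerate}

The first is proved in good positive characteristic. By \eqref{jordan} it only concerns subgroups of $W$, their Springer representations and the closure order, which are the same over $\CC$ as in large characteristic.

Since $C_\mu$ is special, (U1) and \eqref{stalks} show that if the unipotent part of $g$ lies in $C$, then
\begin{equation} \label{bound}
C_\mu \geq \mathrm{sp}(C) \quad \text{for every constituent $S^\mu$ of $H^*(\BB_g)$.}
\end{equation}

\subsection{Induced representations} The next lemma locates the largest value of the $c$-function on an induced representation.

\begin{lemma} \label{lowest class}
Let $S^\nu$ be an irreducible $W_M$-module and put $C=\mathrm{sp}(G \cdot C_\nu)$.
\begin{enumerate}[(a)]
\item There is $g \in M$ with unipotent part in $C_\nu$ such that $\Ind_{W_M}^W S^\nu$ embeds in $H^*(\BB_g)$.
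\item Every constituent $S^\mu$ of $\Ind_{W_M}^W S^\nu$ has $C_\mu \geq C$.
\item Some constituent has $C_\mu=C$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (U2) for $M$, there is $g \in M$ with unipotent part in $C_\nu$ such that $S^\nu$ occurs in $H^*(\BB_g^M)$. Lemma \ref{induction} gives (a), and then \eqref{bound} gives (b).

Apply (S2) to $\nu'$ and tensor with the sign character. We obtain a constituent $S^\mu$ of $\Ind_{W_M}^W S^\nu$ with $a(\mu')=a(\nu')$. By (S1), $\delta(C)=\delta(G \cdot C_\nu)$, and hence
$$a(\delta(C))=a(\delta_M(C_\nu))=a(\nu')=a(\mu')=a(\delta(C_\mu)).$$
On the other hand, (b) gives $\delta(C_\mu) \leq \delta(C)$. These two classes are therefore equal. Since $C_\mu$ and $C$ are special, applying $\delta$ proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{main}} Suppose $g \in M \cap P_\lambda$ and $A_\lambda(g) \neq 0$. By Lemma \ref{induction}, there is a constituent $S^\nu$ of $H^*(\BB_g^M)$ such that $S^\lambda$ occurs in $\Ind_{W_M}^W S^\nu$. Every constituent $S^\mu$ of this induced module occurs in $H^*(\BB_g)$, so $C_\mu \geq C_\lambda$ by \eqref{bound}. Lemma \ref{monotone} gives $c_\mu \leq c_\lambda$. Thus $\lambda$ is extremal for $W_M$.

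Conversely, suppose that $\lambda$ is extremal for $W_M$, with $S^\nu$ as in the definition. Take $C$ and $g$ from Lemma \ref{lowest class}, and a constituent $S^\mu$ with $C_\mu=C$. Then $C_\mu \leq C_\lambda$, whereas $c_\mu \leq c_\lambda$ by extremality. Lemma \ref{monotone} forces $C_\lambda=C$, so $g \in M \cap P_\lambda$. Since $S^\lambda$ occurs in $H^*(\BB_g)$, we have $A_\lambda(g) \neq 0$.

The parabolic subgroups of $W$ are the groups $W_M$, and every Levi subgroup is conjugate to one containing $T$. This gives the last assertion. \qed

\subsection{Proof of Corollary \ref{supports}} Since $V^{W_M}=\Lie Z(M)$, part (a) follows from Theorem \ref{main} and Lemma \ref{test}.

If $L_c(\lambda)$ is finite dimensional, then (a) shows that $A_\lambda$ is cuspidal to leading order. The element supplied by (U2) is then distinguished, which proves (b).

For (c), let $\xi=\sum_\mu m_\mu S^\mu$. By \eqref{stalks}, $f_{c,\lambda}(g)=\la \xi,H^*(\BB_g) \ra_W$. If $g$ lies in a proper Levi subgroup $M \supseteq T$, then Lemmas \ref{induction} and \ref{euler} give
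$$f_{c,\lambda}(g)=\la \Res^W_{W_M} \xi,H^*(\BB_g^M) \ra_{W_M}=0.$$
If $g \in P_\lambda$ and $A_\mu(g) \neq 0$, then $c_\mu \leq c_\lambda$ by \eqref{bound} and Lemma \ref{monotone}. So \eqref{triangular} gives $f_{c,\lambda}(g)=\dim A_\lambda(g)$, which by (U2) is not identically zero on $P_\lambda$. \qed

\section{Wreath products} \label{wreath}

In this section $W=W_n=G(r,1,n)$ with $r \geq 2$, acting on $\CC^n$. We describe the $c$-distinguished representations and prove Theorem \ref{integral}. Algorithms for computing supports for these groups are given in \cite{Los2}. Our concern here is the exact agreement with Lemma \ref{test}.

\subsection{Holes} We follow \cite[\S 5.1]{GGJL}. Irreducible representations are indexed by $r$-partitions $\lambda=(\lambda^0,\dots,\lambda^{r-1})$ of $n$. The parameter of the transpositions is $c_0$. With $\zeta=e^{2\pi i/r}$, the reflections multiplying a coordinate by $\zeta^l$ have parameter $c_l$, and $d_j=\sum_{l=1}^{r-1} \zeta^{lj} c_l$ for $j \in \ZZ/r$. Assume that $c_0>0$ and the $d_j$ are real, and put $s_j=d_j/(rc_0)$. The \emph{position} of a box of $\lambda^j$ is $s_j$ plus its content. Up to a term independent of $\lambda$,
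\begin{equation} \label{cfunction}
c_\lambda=-rc_0 \cdot (\text{the sum of the positions of the boxes of $\lambda$}).
\end{equation}

The \emph{holes of $\lambda$ in row $j$} are the numbers
$$s_j+i-1-(\lambda^j)^t_i \qquad (i \geq 1),$$
where $(\lambda^j)^t_i$ is the length of the $i$th column. They form a strictly increasing sequence in $s_j+\ZZ$, equal to $s_j+i-1$ for large $i$, and every such sequence comes from a partition. Adding a box at the foot of a column lowers the corresponding hole from $h$ to $h-1$, and the new box has position $h$.

List all the holes of an $r$-partition $\nu$ as $h_1 \leq h_2 \leq \cdots$. For a partition $\pi$, let $\nu * \pi$ be obtained by lowering $h_i$ to $h_i-\pi_i$ within its row. This preserves the order in each row, so it defines an $r$-partition of $|\nu|+|\pi|$. If holes in different rows coincide, the result may depend on the listing, and $\nu * \pi$ denotes any of the possibilities.

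\subsection{Extremal representations} Every parabolic subgroup is conjugate to some $W_{n-k} \times S_\rho$, where $S_\rho \subseteq S_k$ is a Young subgroup. Let $\nu$ be an $r$-partition of $n-k$, let $\rho$ be a partition of $k$, and put $\pi=\rho^t$.

\begin{lemma} \label{greedy}
In each of the modules
$$\Ind_{W_{n-k} \times S_\rho}^{W_n} (S^\nu \otimes \mathrm{triv}) \quad \text{and} \quad \Ind_{W_{n-k} \times S_k}^{W_n} (S^\nu \otimes S^\rho),$$
the constituents with the largest $c$-function are exactly the $S^{\nu * \pi}$.
\end{lemma}
\begin{proof}
By the Pieri rule, the constituents $S^\mu$ of the first module arise from $\nu$ in a sequence of steps, where the $l$th step lowers $\rho_l$ distinct holes by one and produces an $r$-partition. Using the first $\rho_l$ holes at each step gives $\nu * \pi$.

In general, let $e_i$ be the total amount by which $h_i$ is lowered, and let $e^+$ be the decreasing rearrangement of $(e_i)$. Any $q$ holes are lowered in total by at most $\sum_l \min(q,\rho_l)=\pi_1+\cdots+\pi_q$. Thus $e^+ \leq \pi$ in dominance order. The positions of the added boxes have sum
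$$\sum_i e_ih_i-\sum_i \binom{e_i}{2}.$$
Since $(h_i)$ is weakly increasing, $\sum e_ih_i \geq \sum e^+_ih_i \geq \sum \pi_ih_i$. By strict convexity, $\sum \binom{e_i}{2} \leq \sum \binom{\pi_i}{2}$, with equality only if $e^+=\pi$. The displayed sum is therefore minimal exactly when $e^+=\pi$ and $e_i \geq e_j$ whenever $h_i<h_j$. This says that $\mu=\nu * \pi$ for some listing. In view of \eqref{cfunction}, the assertion holds for the first module.

By Young's rule, the first module is the sum of the second and of modules induced from $S^\nu \otimes S^\sigma$ with $\sigma>\rho$. Applying the bound just proved with $\sigma$ in place of $\rho$, the constituents of the latter have $e^+ \leq \sigma^t<\pi$. So each $S^{\nu * \pi}$ occurs in the second module.
\end{proof}

\begin{corollary} \label{cuts}
The following are equivalent: $\lambda$ is not $c$-distinguished; $\lambda=\nu * \pi$ for some $\nu$ and some $\pi \neq \emptyset$; $\lambda=\nu * (1^k)$ for some $\nu$ and some $k \geq 1$.
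\end{corollary}
\begin{proof}
By transitivity of induction, a representation extremal for a parabolic subgroup is extremal for any larger one. It thus suffices to consider the groups $W_{n-k} \times S_k$ with $k \geq 1$, and Lemma \ref{greedy} gives the first equivalence. If the largest part of $\pi$ occurs $k$ times, then $\nu * \pi=(\nu * (\pi-(1^k))) * (1^k)$, which gives the second.
\end{proof}

\subsection{Generic parameters} \label{generic}
Suppose that $s_i-s_j \notin \ZZ$ for $i \neq j$. The holes of any $\lambda$ are then distinct, say $h_1<h_2<\cdots$, and $h_{i+1}-h_i \leq 1$ for large $i$. Define a partition $\pi=\pi(\lambda)$ by
$$\pi_i-\pi_{i+1}=\lceil h_{i+1}-h_i \rceil -1.$$
The numbers $h_i+\pi_i$ increase with gaps in $(0,1]$. They are the holes of an $r$-partition $\nu$ with $\lambda=\nu * \pi$, and this is the only such expression in which all gaps of $\nu$ are at most $1$. Conversely, if $\pi \neq \emptyset$ then any $\nu * \pi$ has a gap larger than $1$. By Corollary \ref{cuts},
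\begin{equation} \label{gaps}
\text{$\lambda$ is $c$-distinguished} \iff \pi(\lambda)=\emptyset \iff h_{i+1}-h_i \leq 1 \text{ for all $i$.}
\end{equation}

Let $p_m(n)$ be the number of $m$-partitions of $n$. The bijection $\lambda \mapsto (\nu,\pi)$ shows that the generating function for $c$-distinguished $r$-partitions is the quotient of $\sum p_r(n)q^n$ by $\sum p_1(n)q^n$. Hence
\begin{equation} \label{count}
\#\{\lambda \ | \ |\lambda|=n, \ |\pi(\lambda)|=k\}=p_{r-1}(n-k)\,p_1(k).
\end{equation}

\subsection{Integral parameters} We call $c$ \emph{integral} if $c_0 \in \ZZ_{>0}$ and $d_j-d_0 \in j+r\ZZ$ for all $j$. These parameters form the part with $c_0>0$ of a translate of a full lattice, so they meet every open cone there. They are generic in the sense of \ref{generic}, since $d_i-d_j \notin r\ZZ$ for $i \neq j$.

Let $Z_k \subseteq \CC^n$ be the set of points with at most $k$ non-zero coordinates. By \eqref{gaps}, the next result contains Theorem \ref{integral}.

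\begin{theorem} \label{integral supports}
If $c$ is integral, then $\supp L_c(\lambda)=Z_{|\pi(\lambda)|}$ for every $\lambda$.
\end{theorem}
\begin{proof}
We first count modules at the parameter with the same $d_j$ and with $c_0=0$. There the Cherednik algebra is $H_1^{\otimes n} \rtimes S_n$, where $H_1$ is the rank one algebra. For $H_1$, formula \eqref{dunkl} on the $j$th standard module reads
$$y(x^k \otimes u)=(k-d_j+d_{j-k})\,x^{k-1} \otimes u.$$
The $d_j$ are distinct. If $d_i<d_j$, then $k=d_j-d_i$ is a positive integer congruent to $j-i$ modulo $r$, so the coefficient vanishes for this $k$. If $d_j$ is minimal, it vanishes for no $k>0$. Thus category $\OO$ for $H_1$ has $r-1$ finite dimensional irreducible objects, and one with full support. By Clifford theory, every irreducible object for $H_1^{\otimes n} \rtimes S_n$ has support equal to some $Z_k$, and exactly $p_{r-1}(n-k)p_1(k)$ of them have support $Z_k$.

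By \ref{translation} the same holds at $c$. Write $\supp L_c(\lambda)=Z_{k(\lambda)}$, and let $\pi=\pi(\lambda)$. By Lemma \ref{greedy}, $\lambda$ is extremal for $W_{n-|\pi|} \times S_{\pi^t}$. This group fixes a point with exactly $|\pi|$ non-zero coordinates, so Lemma \ref{test} gives $k(\lambda) \geq |\pi(\lambda)|$. By \eqref{count}, the two sides of this inequality take each value equally often. They are therefore equal for all $\lambda$.
\end{proof}

\section{Examples}

\subsection{$W=W(B_n)$} Here $r=2$ and $d_0=-d_1=c_1$, so that $s_0-s_1=\kappa:=c_1/c_0$. The integral parameters are those with $c_0 \in \ZZ_{>0}$ and $c_1 \in \frac12+\ZZ$.

Given $\lambda$, let $m \geq 0$ be minimal such that $\lambda^0$ has at most $m+1$ parts and $\lambda^1$ has at most $m$. The \emph{reduced symbol} of $\lambda$ consists of
$$X=\{\lambda^0_i+m+1-i \ | \ 1 \leq i \leq m+1\}, \qquad Y=\{\lambda^1_i+m-i \ | \ 1 \leq i \leq m\}.$$
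Minimality means that $0 \notin X \cap Y$. Put $\epsilon=\kappa-1$. After a common translation, the holes in row $0$ are $\epsilon+(\ZZ_{\geq 0} \setminus X)$, and those in row $1$ are $\ZZ_{\geq 0} \setminus Y$.

\begin{lemma} \label{symbols}
Suppose $0<\kappa<2$. Then $\lambda$ is $c$-distinguished if and only if, for all $x \in X$ and $y \in Y$,
$$\begin{array}{ll}
y-x \notin \{0,1\} & \text{when $\kappa>1$,} \\
x-y \notin \{0,1\} & \text{when $\kappa<1$,} \\
|x-y| \geq 2 & \text{when $\kappa=1$.}
\end{array}$$
\end{lemma}
\begin{proof}
Let $0<\epsilon<1$. The possible positions of holes are ordered as $\cdots<z<z+\epsilon<z+1<\cdots$ with $z \in \ZZ$. By \eqref{gaps}, $\lambda$ fails to be $c$-distinguished exactly when two consecutive positions above the lowest hole are not holes. The lowest hole is at $0$ or $\epsilon$. Such a pair is therefore $(z,z+\epsilon)$ with $z \in X \cap Y$, or $(z+\epsilon,z+1)$ with $z \in X$ and $z+1 \in Y$. Any pair of these forms does lie above a hole, because $0 \notin X \cap Y$. This is the first case, and exchanging the rows gives the second.

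Let $\epsilon=0$. We claim that $\lambda=\nu*(1^k)$ for some $\nu$ and $k \geq 1$ if and only if there is an integer $z$ with the following property:
\begin{quote}
some row has a hole at $z$, and no row has holes at both $z$ and $z+1$.
\end{quote}
Given $z$, we obtain $\nu$ by raising all holes at positions at most $z$ by one. Given $\nu$, let $z$ be the position in $\lambda$ of the highest lowered hole. The holes that were not lowered lie at or above $z+1$, so every hole at $z$ came from $z+1$. Its row then has no hole of $\lambda$ at $z+1$. This proves the claim.

If $z$ has this property and both rows have a hole at $z$, then $z+1 \in X \cap Y$. If only one does, then $z$ belongs to one of $X,Y$ and $z+1$ to the other. Conversely, if $X \cap Y$ is non-empty, the highest hole position below an element of $X \cap Y$ has the property. If $X \cap Y$ is empty and $z$, $z+1$ lie in different rows of the symbol, then $z$ has the property. Corollary \ref{cuts} finishes the proof.
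\end{proof}

\begin{proof}[Proof of Theorem \ref{typeB}]
Theorem \ref{main} and the case $\kappa=1$ of Lemma \ref{symbols} show that (a) and (b) are equivalent. The parameters in (c) are integral. They never have $\kappa=1$, and they include $\kappa=1/2$ and $\kappa=3/2$. By Theorem \ref{integral}, (c) is thus the conjunction of the first two conditions of Lemma \ref{symbols}, which is (b).
\end{proof}

\subsection{Families} Two representations of $W(B_n)$ lie in the same family when their reduced symbols have the same multiset of entries $z_0 \leq \cdots \leq z_{2m}$. The Jordan blocks $p_0 \leq \cdots \leq p_{2m}$ of the special class, with zeros allowed, are determined by
\begin{equation} \label{special}
\{p_i+i\}=\begin{cases}
\{2z_0,\,2z_1+1,\,2z_2,\,\dots,\,2z_{2m}\} & \text{for $\mathrm{Sp}_{2n}$,} \\
\{2z_0+1,\,2z_1,\,2z_2+1,\,\dots,\,2z_{2m}+1\} & \text{for $\mathrm{SO}_{2n+1}$;}
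\end{cases}
\end{equation}
see \cite[\S 13.3]{Car}. A class in $\mathrm{Sp}_{2n}$ (respectively $\mathrm{SO}_{2n+1}$) is quasi-distinguished exactly when its Jordan blocks are all even (respectively odd), and no non-zero size occurs more than twice. Indeed, the reductive part of the centralizer has an element centralizing no non-trivial torus exactly when it is built from factors $\mathrm{O}_1$ and $\mathrm{O}_2$.

The following is a converse to Corollary \ref{supports}(b) for families.

\begin{corollary}
For a family of $W(B_n)$, the following are equivalent:
\begin{enumerate}[(a)]
\item it contains some $\lambda$ such that $L_c(\lambda)$ is finite dimensional for some $c$ with $0<c_1<2c_0$;
\item the entries $z_i$ are distinct;
\item its special classes in $\mathrm{Sp}_{2n}$ and in $\mathrm{SO}_{2n+1}$ are both quasi-distinguished.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemmas \ref{test} and \ref{symbols} show that (a) implies (b). If (b) holds, take $Y=\{z_0,\dots,z_{m-1}\}$ and $X=\{z_m,\dots,z_{2m}\}$. Then $y-x<0$ for all $x$ and $y$. By Lemma \ref{symbols} and Theorem \ref{integral}, this symbol gives a finite dimensional module at $(c_0,c_1)=(1,3/2)$.

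By \eqref{special}, the blocks for $\mathrm{Sp}_{2n}$ are all even exactly when $z_{2j-1}<z_{2j}$ for all $j$. The blocks for $\mathrm{SO}_{2n+1}$ are all odd exactly when $z_{2j-2}<z_{2j-1}$ for all $j$. So (c) implies (b). If (b) holds, then moreover $p_{2j-2}<p_{2j-1}$ in the first case and $p_{2j-1}<p_{2j}$ in the second. No size then occurs three times, and (c) follows.
\end{proof}

\subsection{Springer supports} \label{counter}
Let $j \geq 2$, and let $\lambda=(\emptyset,((j+2)^j))$ be the bipartition of $n=j(j+2)$ whose second component is a rectangle with $j$ rows. Take $c_0=c_1=1/2$.

Every sign change acts on $S^\lambda$ by $-1$. The two reflections with hyperplanes $x_i=\pm x_k$ therefore act by the same operator $(ik)$. The sum $\sum_{k \neq i}(ik)$ acts by the content of the only removable box, which is $2$. Formula \eqref{dunkl} gives
$$y_i(x_k \otimes u)=0 \quad (k \neq i), \qquad y_i(x_i \otimes u)=(1-4c_0+2c_1)u=0.$$
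Hence $L_{1/2}(\lambda)=S^\lambda$ is finite dimensional. These are among the modules of Etingof and Montarani \cite{EtMo}.

The Springer support of a representation is determined by the multiset of entries of its reduced Springer symbol \cite[\S 13.3]{Car}. For $\lambda$ the rows of this symbol are $(0,2,\dots,2j)$ and
$$(j+2,j+4,\dots,3j) \ \text{ for $\mathrm{SO}_{2n+1}$}, \qquad (j+3,j+5,\dots,3j+1) \ \text{ for $\mathrm{Sp}_{2n}$}.$$
An entry is repeated in the first case when $j$ is even, and in the second when $j$ is odd. For a quasi-distinguished class, on the other hand, the entries are the distinct numbers $\lfloor p_i/2 \rfloor+i$. So in each of the two series there are infinitely many finite dimensional modules whose Springer support is not even quasi-distinguished.

For $j=2$ we obtain a module of dimension $14$ for $W(B_8)$. Its Springer support in $\mathrm{SO}_{17}$ has Jordan type $(5,4,4,3,1)$. Its Lusztig symbol is $(\{0,1,2\},\{4,5\})$, so by \eqref{special} the class $C_\lambda$ has Jordan type $(7,5,3,1,1)$. This class is quasi-distinguished, as Corollary \ref{supports} requires, but it is not distinguished.

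\subsection{$W=S_n$} The class $C_\lambda$ has Jordan type $\lambda$, and $A_\lambda$ is non-zero on it. It meets the Levi subgroup with blocks $\lambda$, so Corollary \ref{supports}(a) says that for $c>0$ the support of $L_c(\lambda)$ contains the fixed space of the Young subgroup $S_\lambda$. This recovers the fact that only $L_c(\mathrm{triv})$ can be finite dimensional.

\subsection{Exceptional groups} \label{exceptional}
Corollary \ref{supports} explains the pattern in the lists of \cite[\S 5]{GGJL}. In types $E_6$, $E_7$ and $E_8$, the class $C_\lambda$ is distinguished for every listed $\lambda$ except two. These are $\phi_{15,7}$ in type $E_7$, with class $E_6(a_1)$, and $\phi_{840,14}$ in type $E_8$, with class $D_7(a_2)$. Both classes are quasi-distinguished.

The representation $\phi_{1575,10}$ of $W(E_8)$ passes the weak test of \cite{GGJL}, so its character sheaf is cuspidal to leading order by Theorem \ref{main}. The monodromy test of the same paper shows that $L_c(\phi_{1575,10})$ is infinite dimensional for all $c>0$. Cuspidality to leading order is thus not a sufficient condition in type $E_8$.

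\end{document}
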